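# Sharp lower bounds in Beurling–Helson type theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Lebedev's lower bound for $\|e^{i\lambda\varphi}\|_{A_p(\mathbb T^m)}$, $\varphi\in C^{1,\omega}$, for all $m$ and all $1\le p<2$. The new bounds are sharp under his own hypotheses when $m\le2$, and under an additional topological hypothesis when $m\ge3$. They settle two questions of Lebedev. We also show that the powers of a continuous circle map have Wiener norm $O(\log n)$ if and only if the map is piecewise affine.

## 1. Introduction

Let $\|f\|_{A_p}\in[0,\infty]$ be the $\ell^p$ norm of the Fourier coefficients of a function $f$ on $\mathbb T^m=\mathbb R^m/2\pi\mathbb Z^m$, and write $A=A_1$. Let $\omega$ be continuous and nondecreasing, vanishing only at $0$. The class $C^{1,\omega}$ consists of the real functions whose gradient has modulus of continuity $O(\omega)$. Call $\varphi$ *nondegenerate* if $\nabla\varphi(\mathbb T^m)$ has positive measure. Define $\delta_\tau$ and $I_p$ by
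$$\delta_\tau\,\omega(\delta_\tau)=\frac1\tau,\qquad I_p(\lambda)=\int_1^\lambda\delta_\tau^p\,d\tau .$$
The function $\delta_\tau$ decreases, while $\tau\delta_\tau$ is nondecreasing and unbounded. Hence $I_p(\lambda)\ge(\lambda-1)\delta_\lambda^p$ and $I_1(\lambda)/\log\lambda\to\infty$.

### Previous results

Lebedev [L3, Theorem 1] (for $m=1$, [L2]) proved that every nondegenerate $\varphi\in C^{1,\omega}(\mathbb T^m)$ satisfies
$$\|e^{i\lambda\varphi}\|_{A_p}^p\gtrsim(\lambda\delta_\lambda^p)^m\qquad(1\le p<2,\ \lambda\ge1).\tag{1}$$
I know of no later improvement of (1). His examples leave two notable gaps.

* For $C^{1,\alpha}$ and $p=1+\alpha<2$, the bound (1) is trivial, while his examples have norm $O(\log^{m/p}\lambda)$. He asked whether the norms can be bounded, already for $m=1$ [L2, Remark 3].
* For every $\gamma(\lambda)\to\infty$ there is a nondegenerate $C^1$ phase with $\|e^{i\lambda\varphi}\|_A=O(\gamma(\lambda)\log^m\lambda)$ [L1, L3]. He suggested in [L1], for $m=1$, that this is the slowest possible growth.

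For continuous phases on $\mathbb T$, Kahane conjectured that growth $o(\log\lambda)$ forces $\varphi$ to be constant. After work of Lebedev [L4], Konyagin–Shkredov [KS] and Sanders [S], this was proved by Ohrysko [O] in October 2026. He showed that, for nonconstant real $\varphi\in A(\mathbb T)$, the averages of $\|e^{i\lambda\varphi}\|_A$ over intervals of large length $T$ are at least $c\log T$.

### New results

A continuous $\varphi$, viewed on $\mathbb R^m$, has a *cap* if for some sign, some vector $a^0$ and some nonempty bounded open set $D$,
$$\min_{\overline D}(\pm\varphi-a^0\cdot x)<\min_{\partial D}(\pm\varphi-a^0\cdot x).$$
One strict local extremum is enough, so every phase acquires a cap after an arbitrarily small smooth perturbation.

A point $a^0$ is a *stable value* of $\nabla\varphi$ if every continuous map $\mathbb T^m\to\mathbb R^m$ sufficiently close to $\nabla\varphi$ in the uniform norm takes the value $a^0$. Nonzero degree on one domain is enough.

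**Theorem 1.** Let $1<p<2$, let $\varphi\in C^{1,\omega}(\mathbb T^m)$ be nondegenerate, and let $\lambda\ge2$.

(a) If $m\le2$, or if $\nabla\varphi$ has a stable value, then
$$\|e^{i\lambda\varphi}\|_{A_p}^p\gtrsim I_p(\lambda)^m .$$

(b) For every $m\ge2$, with no further hypothesis,
$$\|e^{i\lambda\varphi}\|_{A_p}^p\gtrsim\iint_{1\le\tau\le s\le\lambda}\tau^{m-2}\delta_\tau^{(m-1)p}\,\delta_s^p\,d\tau\,ds .$$

Restricting either integral to $[\lambda/2,\lambda]$ recovers (1). For $p=1$ we use the mean
$$\mathcal M(\lambda)=\int_0^\infty\|e^{i\lambda s\varphi}\|_A\,(1+s)^{-m-2}\,ds .$$

**Theorem 2.** Let $\varphi\in C^{1,\omega}(\mathbb T^m)$ be nondegenerate. The bounds for $\mathcal M$ below hold for all large $\lambda$, uniformly in $1\le\tau\le\lambda$.

(a) If $m\le2$, or if $\varphi$ has a cap, then
$$\mathcal M(\lambda)\gtrsim\Big(\tau\delta_\tau\log\frac\lambda\tau\Big)^m,\qquad \limsup_{\lambda\to\infty}\frac{\|e^{i\lambda\varphi}\|_A}{I_1(\lambda)^m}>0 .$$

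(b) For every $m$, with no further hypothesis,
$$\mathcal M(\lambda)\gtrsim(\tau\delta_\tau)^m\log\frac\lambda\tau,\qquad \limsup_{\lambda\to\infty}\frac{\|e^{i\lambda\varphi}\|_A}{\int_1^\lambda\tau^{m-1}\delta_\tau^m\,d\tau}>0 .$$

**Theorem 3 (sharpness).** Let $1\le p<2$, and suppose $\omega(2\delta)<2\omega(\delta)$ for small $\delta$. There is a nondegenerate $\varphi\in C^{1,\omega}(\mathbb T^m)$, with a cap and a stable value, such that $\|e^{i\lambda\varphi}\|_{A_p}^p\lesssim I_p(\lambda)^m$ for large $\lambda$.

For $p>1$ this is Lebedev's example [L3, Theorem 2]. Only the estimate for $p=1$ is new.

**Theorem 4 (continuous phases).**

(a) If a continuous real $\varphi$ on $\mathbb T^m$ has a cap, then $\mathcal M(\lambda)\gtrsim\log^m\lambda$ for large $\lambda$. On $\mathbb T^2$ this applies to every $\varphi$ that is not a function of a single linear form.

(b) A continuous unimodular $F$ on $\mathbb T$ satisfies $\|F^n\|_A=O(\log n)$ as $n\to\infty$ if and only if its argument is piecewise affine, with finitely many pieces.

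These results close both gaps. At $p=1+\alpha<2$, Theorem 1 gives
$$\|e^{i\lambda\varphi}\|_{A_p}\gtrsim(\log\lambda)^{\min(m,2)/p}$$
for every nondegenerate $\varphi\in C^{1,\alpha}$, and it gives the sharp rate $(\log\lambda)^{m/p}$ in case (a). Every $C^1$ function lies in some $C^{1,\omega}$, so Theorem 2(a) gives
$$\limsup_{\lambda\to\infty}\|e^{i\lambda\varphi}\|_A/\log^m\lambda=\infty$$
for all nondegenerate $C^1$ phases when $m\le2$, and for all $C^1$ phases with a cap. For $\omega(\delta)=\log^{-b}(1/\delta)$, it raises the exponent of $\log\lambda$ from $mb$ in (1) to the sharp value $m(b+1)$.

Two limitations remain. For $p=1$ the new bounds hold in the mean and along a sequence, and are not claimed for every $\lambda$. For $m\ge3$ I do not know whether nondegeneracy alone gives the rate $I_p^m$.

## 2. Conventions

In the lower bounds we replace $\omega(\delta)$ by $C(1+\delta)\omega(\delta)$. For $\tau\ge1$ this changes $\delta_\tau$ only by bounded factors. We may therefore assume that $\omega$ is strictly increasing and unbounded, and that
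$$|\nabla\varphi(x)-\nabla\varphi(x')|\le\omega(|x-x'|)\quad\text{for all }x,x'.$$

On $\mathbb R^k$ we write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$, and $\|f\|=\|\hat f\|_1$ is the norm of $A(\mathbb R^k)$. This norm is invariant under modulations and invertible affine changes of variable. It does not increase on restriction to a coordinate hyperplane.

Fix a smooth $\kappa\ge0$ of integral $1$, supported in the unit ball of $\mathbb R^m$. Put $\kappa_r=r^{-m}\kappa(\cdot/r)$ and $\tilde\kappa(\xi)=\int\kappa(z)e^{-iz\cdot\xi}dz$. Then $|\tilde\kappa|\le1$. By rapid decay, every $d$-separated set $X\subset\mathbb R^m$ satisfies
$$\sum_{\xi\in X}|\tilde\kappa(\xi)|\le C(1+d^{-m}).\tag{2}$$

## 3. Proof of Theorem 1

Put $\beta=p-1$, $G=\nabla\varphi$ and $\sigma(E)=|\{x\in\mathbb T^m:G(x)\in E\}|$. Let $B>\max(2^m,8)$ be an integer, and let $\mathcal D_j$ be the standard grid of half-open cubes of side $B^{-j}$. Set
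$$\rho_j=\omega^{-1}(B^{-j}),\qquad \tau_j=B^j/\rho_j,\qquad t_j=B^j\rho_j^\beta,\qquad S_j(\nu)=\sum_{Q\in\mathcal D_j}\nu(Q)^\beta .$$
Then $\delta_{\tau_j}=\rho_j$ and $t_j\le Bt_{j-1}$. On $[\tau_j,\tau_{j+1}]$ we have $\delta_\tau\le B^{j+1}/\tau$. Hence, for each fixed $d\ge1$,
$$\int_{\tau_j}^{\tau_{j+1}}\tau^{d-1}\delta_\tau^{dp}\,d\tau\lesssim(B^{jp}\tau_j^{-\beta})^d=t_j^d .\tag{3}$$

**Lemma 1.** Fix $C_0\ge1$. If $\tau_n\le C_0\lambda$, then $\|e^{i\lambda\varphi}\|_{A_p}^p\gtrsim S_n(\sigma)$.

*Proof.* Let $F=e^{i\lambda\varphi}$ and $r=B^n/(4mC_0\lambda)$, so that $r\le\rho_n$. For $Q\in\mathcal D_n$ with centre $a$, put
$$F_Q(x)=\int\kappa_r(z)e^{i\lambda a\cdot z}F(x-z)\,dz .$$
If $G(x)\in Q$ and $|z|\le r$, then
$$\lambda|\varphi(x-z)-\varphi(x)+a\cdot z|\le\lambda r(\sqrt m+1)B^{-n}\le\tfrac12 .$$
So $|F_Q|\ge\frac12$ on $G^{-1}(Q)$. The Hausdorff–Young inequality gives
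$$\sigma(Q)^\beta\lesssim\|F_Q\|_{L^{p'}}^p\lesssim\sum_k|\hat F(k)|^p\,|\tilde\kappa(rk-r\lambda a)|^p .$$
The points $r\lambda a$ are $1/(4mC_0)$-separated. Sum over $Q$ and use (2). ∎

### Walls

Let $\nu$ be a finite compactly supported positive measure. In each cube of $\mathcal D_{j-1}$, choose one child of largest $\nu$-mass and call it *heavy*. The other cubes of $\mathcal D_j$ are *light*.

A *slab* of generation $j$ in direction $i$ is a set $\{a:b\le a_i<b'\}$, where $b,b'$ are consecutive multiples of $B^{1-j}$. The union of the light cubes of $\mathcal D_j$ in such a slab is a *$\nu$-wall* of generation $j$.

If $x_1\ge x_2\ge\dots\ge0$ is a finite sequence, concavity gives $(\sum x_l)^\beta\le x_1^\beta+\beta\sum_{l\ge2}x_l^\beta$. Apply this to the children of each cube and sum the differences $S_j-S_{j-1}$. For any fixed direction we obtain
$$S_n(\nu)\ge(1-\beta)\sum_{j=1}^n\ \sum_{Q\in\mathcal D_j\text{ light}}\nu(Q)^\beta=(1-\beta)\sum_{j=1}^n\sum_TS_j(\nu|_T),\tag{4}$$
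where $T$ runs over the $\nu$-walls of generation $j$ in that direction.

The next lemma says that a wall still separates the two sides of its slab.

**Lemma 2.** Let $T$ be a wall of generation $j$, for any measure, in the slab $\{b\le a_i<b'\}$. There is a $\rho_j^{-1}$-Lipschitz function $w:\mathbb T^m\to[0,1]$ such that $w=0$ where $G_i<b$, $w=1$ where $G_i\ge b'$, and $G\in T$ wherever $0<w<1$.

*Proof.* Call two cubes of $\mathcal D_j$ adjacent if their closures meet. Suppose a chain of distinct, successively adjacent cubes outside $T$ joined the two sides of the slab. It would contain $B$ consecutive heavy cubes. These lie in at most $2^m$ parents, and each parent has only one heavy child. This contradicts $B>2^m$.

Let $E_0$ be the union of the cubes that can be joined to $\{a_i<b\}$ by a chain outside $T$. Let $E_1$ be the complement of $T\cup E_0$. Then $E_1\supset\{a_i\ge b'\}$ and $\operatorname{dist}(E_0,E_1)\ge B^{-j}$. So $G^{-1}E_0$ and $G^{-1}E_1$ are at distance at least $\rho_j$. Take $w=\min(1,\operatorname{dist}(\cdot,G^{-1}E_0)/\rho_j)$. ∎

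### The case of a stable value

Choose $\varepsilon>0$ so that every continuous $\tilde G$ with $\max_i\|\tilde G_i-G_i\|_\infty\le2\varepsilon$ takes the value $a^0$. For $i=1,\dots,m$, let $T_i$ be a wall of generation $j_i$ in direction $i$, whose slab lies in $\{|a_i-a_i^0|\le\varepsilon\}$. We claim that
$$\sigma(T_1\cap\dots\cap T_m)\ge\rho_{j_1}\cdots\rho_{j_m}.\tag{5}$$

The argument is that of Besicovitch's cube inequality. Take $w_i$ from Lemma 2, and let $h(t)=\operatorname{sgn}(t)(|t|-\varepsilon)_+$. Given $v\in(0,1)^m$, put
$$\tilde G_i=a_i^0+h(G_i-a_i^0)+\varepsilon(w_i-v_i).$$
Then $\tilde G=a^0$ at some point. Whenever the second term is nonzero, the third has the same sign. So both vanish at that point, and $w_i=v_i$ there for every $i$.

Thus the image of $G^{-1}(\bigcap T_i)$ under $(w_1,\dots,w_m)$ contains $(0,1)^m$. The Jacobian of this map is at most $\prod\rho_{j_i}^{-1}$ in absolute value, so the area formula gives (5).

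Now apply (4) to $\sigma$ in direction $1$, then to each $\sigma|_{T_1}$ in direction $2$, and so on. At the end use $S_j(\nu)\ge\nu(\mathbb R^m)^\beta$ and (5). For $j$ at least some fixed $j_*$, there are $\gtrsim B^j$ admissible slabs of generation $j$ in each direction. Therefore
$$S_n(\sigma)\gtrsim\sum_{n\ge j_1\ge\dots\ge j_m\ge j_*}t_{j_1}\cdots t_{j_m}\ge\frac1{m!}\Big(\sum_{j=j_*}^nt_j\Big)^m.\tag{6}$$

### The general case, $m\ge2$

Let $W=G(\mathbb T^m)$. Take $k\ge k_0$, where $k_0$ is large, and $j\ge k+2$. Put $\eta=B^{-k}$. Choose at least $|W|(20\eta)^{-m}$ points of $[0,2\pi)^m$ whose images under $G$ are $10\eta$-separated in the maximum norm.

Let $x$ be one of these points. On the segment from $x$ to another one, let $x'$ be the first point with $|G(x')-G(x)|_\infty=\eta$. Choose $i$ with $|G_i(x')-G_i(x)|=\eta$.

Translate $[x,x']$ by vectors orthogonal to it of length at most $\rho_{k+1}\le1$. On each translate, $|G-G(x)|_\infty\le5\eta/4$, and $G_i$ crosses the middle half of the interval between $G_i(x)$ and $G_i(x')$. So all translates cross a common family of at least $\frac14B^{j-1-k}$ slabs of generation $j$.

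Let $T$ be the $\sigma$-wall in one of these slabs. By Lemma 2, each translate contains a set of length at least $\rho_j$ on which $G\in T$. The union of the translates covers the torus with bounded multiplicity, and its image under $G$ meets at most $4^m$ cubes of $\mathcal D_k$. By Fubini's theorem, one of these cubes $P$ satisfies
$$\sigma(T\cap P)\ge c_m\rho_{k+1}^{m-1}\rho_j .\tag{7}$$
Different points $x$ give different cubes $P$. Counting walls in all directions, at least $c_1B^{j-1}B^{(m-1)k}$ pairs $(T,P)$ therefore satisfy (7).

Only $O(B^{j-1})$ slabs of generation $j$ meet $W$. Each lies in a single layer of $\mathcal D_{k-1}$, in which $O(B^{(m-1)(k-1)})$ cubes meet $W$. So $P$ is heavy for $\sigma|_T$ in at most $C_1B^{j-1}B^{(m-1)(k-1)}$ of our pairs. The constants $c_1,C_1$ depend only on $m$ and $W$. Fix $B\ge2C_1/c_1$. Then $P$ is light for $\sigma|_T$ in at least half of the pairs.

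Apply (4) to $\sigma$ in each direction, and then apply the inequality in (4) to each $\sigma|_T$. With $j_*=k_0+2$ this gives
$$S_n(\sigma)\gtrsim\sum_{j\le n}\ \sum_{k_0\le k\le j-2}t_{k+1}^{m-1}t_j\gtrsim\sum_{j_*\le k\le j\le n}t_k^{m-1}t_j .\tag{8}$$
The diagonal terms in the last sum are controlled by $t_j\le Bt_{j-1}$.

### Conclusion

Increase $j_*$ so that $C_0=\tau_{j_*}\ge1$, and choose $n$ with $\tau_n\le C_0\lambda<\tau_{n+1}$. Lemma 1, (3), (6) and (8) give the asserted bounds with $[C_0,C_0\lambda]$ in place of $[1,\lambda]$. Rescale the variables and use $\delta_{C_0\tau}\ge\delta_\tau/C_0$. This proves (b), and it proves (a) when there is a stable value.

For $m=1$, every interior point of $\varphi'(\mathbb T)$ is a stable value. For $m=2$, the integral in (b) equals $\frac12I_p(\lambda)^2$. ∎

## 4. An iterated Littlewood inequality

We use the theorem of McGehee, Pigno and Smith [MPS]. For integers $n_1<\dots<n_N$ and arbitrary complex $c_l$,
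$$\sum_l\frac{|c_l|}{l}\le C\,\frac1{2\pi}\int_0^{2\pi}\Big|\sum_lc_le^{in_lx}\Big|\,dx,\tag{9}$$
where $C$ is absolute. Applying an inequality of this kind in the variable $\lambda$, after cutting off around a minimum of the phase, is the idea of Ohrysko's proof [O]. Here we iterate it through the space variables, with constants independent of the phase. In §5 we add the contributions of many slopes.

**Lemma 3.** Let $k\ge2$, and let $f\in A(\mathbb R^k)$ have compact support. Suppose $f(t,\cdot)\equiv0$ for $t$ outside a bounded open set $P\subset\mathbb R$. Then
$$\int_P\frac{\|f(t,\cdot)\|}{|P\cap(-\infty,t)|}\,dt\le C\|f\|.\tag{10}$$
If $f(t,\cdot)\equiv0$ for $t\le-1$, then also
$$\sum_{n\ge0}\frac{\|f(n,\cdot)\|}{n+1}\le C\|f\|.\tag{11}$$

*Proof.* It suffices to prove the analogues for a compactly supported $f\in A(\mathbb R)$, with $|f(t)|$ in the numerators. One then applies them to $t\mapsto\widehat{f(t,\cdot)}(\xi')$ and integrates in $\xi'$.

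By periodization of $\hat f$, the polynomial $\sum_nf(\theta+nh)e^{inx}$ has normalized $L^1$ norm at most $\|f\|$. Taking $\theta=0$ and $h=1$ in (9) gives (11).

Put $N_h(t)=\sum_{l\ge0}1_P(t-lh)$. Apply (9) to the indices $n$ with $\theta+nh\in P$, and average over $\theta\in[0,h)$. This gives
$$\int_P\frac{|f(t)|}{hN_h(t)}\,dt\le C\|f\|.$$
As $h\to0$, we have $hN_h(t)\to|P\cap(-\infty,t)|$ in $L^1(P)$. This is clear for finite unions of intervals, and follows in general by approximation in measure. Fatou's lemma along a subsequence gives (10). ∎

Call compactly supported functions $f_0,\dots,f_M\in A(\mathbb R^k)$ an *expanding sequence* if $f_0\not\equiv0$ and, for every line $\ell$ parallel to the last coordinate axis and every $y<M$,
$$f_y|_\ell\not\equiv0\ \Longrightarrow\ \max_\ell|f_{y+1}|>1 .$$

**Lemma 4.** There are constants $c_k>0$ and $M_k$ with the following property. If $f_0,\dots,f_M\in A(\mathbb R^k)$ is expanding, $M\ge M_k$, and $K:=\int\max_y|\hat f_y|\le M^{4^{-k}}$, then
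$$\sum_{y=1}^M\|f_y\|\ge c_kM\log^{k-1}M .$$

*Proof.* For $k=1$ we have $\|f_y\|>1$ for all $y\ge1$. Let $k\ge2$ and argue by induction. The sets $P_y=\{t:f_y(t,\cdot)\not\equiv0\}$ are nonempty, bounded, open and increasing in $y$. Put $v_y=|P_y|$.

*Step 1. If $y_1<\dots<y_J<M$ and $v_{y_{j+1}}\ge Mv_{y_j+1}$ for all $j<J$, then $J\le4K$.*

Put $g_j=f_{y_j+1}$. For $t\in P_{y_j}$, let $x_j(t)$ be the first point in a fixed enumeration of $\mathbb Q^{k-1}$ with $|g_j(t,x_j(t))|>1$. Define
$$T_j(\xi)=\frac1{v_{y_j}}\int_{P_{y_j}}\frac{e^{i(t\xi_1+x_j(t)\cdot\xi')}}{g_j(t,x_j(t))}\,dt,\qquad\Lambda_j=\Big\{|T_j|>\frac1{2K}\Big\}.$$
Since $|T_j|\le1$, $\int T_j\hat g_j=1$ and $\|g_j\|\le K$, we have $\int_{\Lambda_j}|\hat g_j|\ge\frac12$.

By Plancherel's theorem, $\int|T_j|^2d\xi_1\le2\pi/v_{y_j}$ for each $\xi'$. So every section of $\Lambda_j$ in the $\xi_1$ direction has measure at most $8\pi K^2/v_{y_j}$. Also
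$$\int\sup_{\xi_1}|\hat g_j(\xi_1,\xi')|\,d\xi'\le\frac1{2\pi}\int\|g_j(t,\cdot)\|\,dt\le\frac{Kv_{y_j+1}}{2\pi}.$$
For $l>j$ it follows that
$$\int_{\Lambda_l}|\hat g_j|\le4K^3\frac{v_{y_j+1}}{v_{y_l}}\le4K^3M^{j-l}.$$
The sum over $l>j$ is at most $\frac14$ for large $M$. Hence each of the disjoint sets $\Lambda_j\setminus\bigcup_{l>j}\Lambda_l$ contributes at least $\frac14$ to $K$. This proves Step 1.

*Step 2. Most blocks of indices show little growth.*

Put $L=\lfloor\sqrt M\rfloor$, $\varepsilon=M^{-1/4}$ and $q=\lceil2\varepsilon^{-1}\log M\rceil$. For $0\le b<L$, call the block $[bL,(b+1)L]$ *bad* if $v_{(b+1)L}>(1+\varepsilon)v_{bL}$, and *good* otherwise. Since $(1+\varepsilon)^q\ge M$, Step 1 applies to the left endpoints of every $(q+1)$-st bad block. So there are at most $4K(q+1)\le L/2$ bad blocks when $M$ is large.

*Step 3. Each good block gains a logarithm.*

Let $[y',y'']$ be a good block and $P=P_{y''}$. For $t\in P_{y'}$, the slices $f_y(t,\cdot)$ with $y'\le y\le y''$ form an expanding sequence on $\mathbb R^{k-1}$. They satisfy
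$$\int\max_y|\widehat{f_y(t,\cdot)}|\le K\le L^{4^{-(k-1)}}.$$
By (10) and the induction hypothesis,
$$\sum_{y'<y\le y''}\|f_y\|\gtrsim L\log^{k-2}L\int_{P_{y'}}\frac{dt}{|P\cap(-\infty,t)|}.$$
The map $t\mapsto|P\cap(-\infty,t)|$ carries Lebesgue measure on $P$ to Lebesgue measure on $(0,|P|)$, and $|P\setminus P_{y'}|\le\varepsilon|P|$. So the last integral is at least $\log(1/\varepsilon)=\frac14\log M$. Sum over the good blocks. ∎

**Lemma 5.** Let $H\in A(\mathbb R\times\mathbb R^k)$ have compact support, with $H(y,\cdot)\equiv0$ for $y\le-1$. If $H(0,\cdot),\dots,H(M,\cdot)$ is expanding and $M\ge M_k'$, then $\|H\|\ge c_k'\log^kM$. The constants $M_k'$ and $c_k'>0$ depend only on $k$.

*Proof.* We may assume $\|H\|\le\log^kM$. Put $f_y=H(y,\cdot)$, so that $\int\max_y|\hat f_y|\le\|H\|$. Lemma 4 applies to $f_0,\dots,f_N$ whenever $\sqrt M\le N\le M$. By (11),
$$C\|H\|\ge\sum_{y\ge0}\frac{\|f_y\|}{y+1}=\sum_{N\ge0}\frac{\sum_{y=0}^N\|f_y\|}{(N+1)(N+2)}\gtrsim\log^kM .\qquad∎$$

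## 5. Proofs of Theorems 2 and 4(a)

### 5.1. Caps in dimensions one and two

A nonconstant continuous function on $\mathbb T$ has a cap: take for $D$ a period starting at a maximum point. For $m=2$ we need a periodic form of the theorem of Bernstein and Adelson-Velskii on saddle surfaces. We include a proof.

**Lemma 6.** A continuous real $\varphi$ on $\mathbb T^2$ without caps is a function of a single linear form. In particular, a nondegenerate $C^1$ phase on $\mathbb T^2$ has a cap.

*Proof.* Assume $\varphi$ is nonconstant, and take $\min\varphi<c_1<c_2<\max\varphi$. A regular level set of a smooth approximation to $\varphi$ gives finitely many disjoint circles in $\{c_1<\varphi<c_2\}\subset\mathbb T^2$. Together they separate the minimum points from the maximum points.

Suppose all these circles bound discs. The discs lift to the plane, and $c_1<\varphi<c_2$ on them because there are no caps. The complement of the discs is connected and contains all minimum and maximum points, a contradiction.

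So one circle is noncontractible. Rotate the plane so that its lifts stay at bounded distance from horizontal lines. Then each component of $\{\varphi<c_1\}\subset\mathbb R^2$ lies in a horizontal strip.

*Claim.* Let $f$ be $\pm\varphi$ minus an affine function of $x_2$. Let $\Omega\subset\{|x_2|<b\}$ be nonempty and open, with $f<0$ in $\Omega$ and $f=0$ on $\partial\Omega$. Then $\Omega$ contains a horizontal line on which $f$ is constant.

To prove this, put $f^*=f1_\Omega$ and
$$N_t(x_1)=\min_{|x_2|\le b}\big(f^*(x_1,x_2)-tx_2\big)\le-|t|b .$$
Where the inequality is strict, all minimizers lie in $\Omega$.

The function $N_t$ is concave on each interval where the inequality is strict. Otherwise, for some affine $\ell$ and some compact subinterval $J$, the minimum of $N_t-\ell$ on $J$ would be smaller than both endpoint values. The minimizers of $f^*-tx_2-\ell(x_1)$ on $J\times[-b,b]$ would then form a compact subset of $\Omega$ interior to this rectangle. A small neighbourhood of that set would be a cap.

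A bounded continuous function on $\mathbb R$ that is at most $c$, and is concave on each component of the set where it is less than $c$, must be constant. So $N_t$ does not depend on $x_1$. It is concave in $t$, and $N_0<0$. Choose a point of differentiability $t$ so close to $0$ that $N_t<-|t|b$. Then for every $x_1$ the minimizer is $x_2=-dN_t/dt$. This proves the claim.

Let $Z$ be the closed set of $x_2$ for which $\varphi(\cdot,x_2)$ is constant. The claim, applied to $\varphi-c_1$, shows that $Z$ is nonempty. By periodicity it is unbounded in both directions. Suppose $Z$ has a complementary interval. Subtract an affine function of $x_2$ from $\varphi$ so that the difference vanishes on both edges of the corresponding strip. The claim, applied to the positive or negative set of this difference in the strip, gives a point of $Z$ inside the interval. This is impossible, so $Z=\mathbb R$. ∎

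### 5.2. Separating the slopes

Fix an even real $g\in C_c^\infty(-\frac14,\frac14)$ with $g=2$ on $[-\frac18,\frac18]$, whose moments of order less than $m$ vanish. Then $|\hat g(s)|(1+|s|^{-m})\lesssim(1+|s|)^{-m-2}$.

In proving the bounds for $\mathcal M$ we may assume that $\mathcal M(\lambda)<\infty$. We may also assume that $\tau$ and $\lambda/\tau$ exceed large constants. Indeed, for large $\lambda$ all bounded values of $\tau$ give comparable bounds, and for bounded $\lambda/\tau$ the bounds follow from (1). Put
$$\delta=\delta_\tau,\qquad\eta=\omega(\delta)=\frac1{\tau\delta},\qquad r=\frac1{200\lambda\eta}\le\delta,\qquad M=\Big\lfloor\frac\lambda{200\tau}\Big\rfloor .$$

Let $\varphi_a(x)=\varphi(x)-a\cdot x$, and let $c_k(s)$ be the Fourier coefficients of $e^{-i\lambda s\varphi}$. Define
$$\Phi_a(y,x)=\int\kappa_r(w)\,g\big(y-\lambda\varphi_a(x-w)\big)\,dw .$$
Fourier inversion for $g$ gives
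$$\Phi_a(y,x)=\int\hat g(s)e^{isy}\sum_kc_k(s)\,\tilde\kappa\big(r(k+\lambda sa)\big)\,e^{i(k+\lambda sa)\cdot x}\,ds .\tag{12}$$
Put
$$\mu_a=\int|\hat g(s)|\sum_k|c_k(s)|\,\big|\tilde\kappa\big(r(k+\lambda sa)\big)\big|\,ds .$$
If $a$ runs over an $\eta$-separated set, the points $r\lambda sa$ are $|s|/200$-separated. So (2) gives
$$\sum_a\mu_a\lesssim\mathcal M(\lambda).\tag{13}$$

### 5.3. Phases with a cap

Replacing $\varphi$ by $-\varphi$ if necessary, assume the cap has the plus sign. Put $b_a=\min_{\overline D}\varphi_a$ and $u_a=\varphi_a-b_a$. There are a ball $U$ about $a^0$, a number $h>0$ and a compact set $D_0\subset D$ such that $u_a>h$ on $\overline D\setminus D_0$ for all $a\in U$. Fix $\psi\in C_c^\infty(D)$ equal to $1$ on $D_0$. Since $\tau$ is large, $2/\tau\le h$ and $\delta<\operatorname{dist}(\operatorname{supp}\psi,\partial D)$.

Let $a\in U$, and suppose $x\in D$ and $u_a(x)\le2/\tau$. As in Glaeser's inequality, moving a distance $\delta$ against the gradient gives
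$$0\le2/\tau-\delta|\nabla u_a(x)|+\delta\eta .$$
So $|\nabla u_a(x)|\le3\eta$, and therefore
$$\lambda|u_a(x')-u_a(x)|\le4\lambda\eta r\le\tfrac18\qquad(|x'-x|\le r).\tag{14}$$

Set $H(y,x)=\psi(x)\Phi_a(y+\lambda b_a,x)$. This function has compact support and vanishes for $y\le-1$. By (12), $\|H\|\le\|\psi\|\mu_a$. For $0\le y\le M$, (14) shows two things.

* If $x\in D$ and $\lambda u_a(x)=y$, then $H(y,x)=2$.
* If $H(y,x)\ne0$, then $x\in D$ and $\lambda u_a(x)<y+1$.

In particular $H(0,\cdot)\not\equiv0$. If $H(y,x)\ne0$ and $y<M$, follow any line from $x$ to $\partial D$, where $\lambda u_a>M$. On the way we meet a point of $D$ with $\lambda u_a=y+1$. So $H(0,\cdot),\dots,H(M,\cdot)$ is expanding.

Lemma 5 gives $\mu_a\gtrsim\log^mM$, uniformly in $a\in U$. The ball $U$ contains an $\eta$-separated set of $\gtrsim\eta^{-m}=(\tau\delta_\tau)^m$ points. Thus (13), together with §5.1, proves the bound for $\mathcal M$ in Theorem 2(a).

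If $\varphi$ is merely continuous, take instead $H=\psi(x)g(y-\lambda u_{a^0}(x))$ and $M=\lfloor\lambda h\rfloor$. The two listed properties still hold, and $\|H\|\lesssim\mathcal M(\lambda)$. Lemmas 5 and 6 prove Theorem 4(a).

### 5.4. Arbitrary nondegenerate phases

Choose an $\eta$-separated set of $\gtrsim\eta^{-m}$ values of $\nabla\varphi$. For each such value $a=\nabla\varphi(x_0)$ we find a cap on a line.

Let $x_1$ be a point nearest to $x_0$ with $|\nabla\varphi(x_1)-a|=20\eta$. It exists because $\tau$ is large. Let $\mathcal B$ be the closed ball about $x_0$ of radius $R=|x_1-x_0|\ge\delta$. Then $|\nabla\varphi_a|\le20\eta$ on $\mathcal B$. Put
$$\Lambda=\max_{x\pm z\in\mathcal B,\ z\ne0}\frac{|\varphi(x+z)+\varphi(x-z)-2\varphi(x)|}{|z|^{1/2}}.$$
The maximum is attained because the numerator is at most $40\eta|z|$.

There is a unit vector $e$ within angle $\pi/4$ of $x_0-x_1$ and of one of $\pm(\nabla\varphi(x_1)-a)$. The segments $x_i+[0,R]e$, for $i=0,1$, lie in $\mathcal B$. The quotients $q_i(t)=(\varphi(x_i+te)-\varphi(x_i))/t$ satisfy
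$$|q_0(\delta)-q_1(\delta)|\ge8\eta,\qquad|q_i(2t)-q_i(t)|\le\frac{\Lambda}{2\sqrt t},\qquad|q_0(t)-q_1(t)|\le\frac{2\Lambda\sqrt R}{t},$$
whenever their arguments lie in $(0,R]$. The last bound holds because the pairs $\{x_0+te,x_1\}$ and $\{x_0,x_1+te\}$ have the same midpoint. Doubling $t$ from $\delta$ until it lies in $(R/2,R]$ gives $\Lambda\ge\eta\sqrt\delta$.

Let $(x,z)$ attain the maximum, and put $h=\Lambda|z|^{1/2}$. From $h\le40\eta|z|$ we get $|z|^{1/2}\ge\sqrt\delta/40$, and hence $h\ge1/(40\tau)$.

Let $v(t)$ be $\varphi(x+tz)$ minus its chord on $[-1,1]$, so that $|v(0)|=h/2$. In the Faber–Schauder expansion of $v$, the tents of half-width $2^{-j}$ have coefficients at most $h2^{-j/2}$ in modulus. Therefore
$$|v(t)|\le h\sum_{j\ge0}2^{-j/2}\min\big(1,2^j(1-|t|)\big)\le Ch\sqrt{1-|t|}.$$
So there is a fixed $\psi\in C_c^\infty(-1,1)$, independent of $a$ and $\tau$, with $\psi=1$ wherever $|v|>h/4$.

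Replacing $\varphi$ by $-\varphi$ if necessary, we have $v(0)=-h/2$ for at least half of the values $a$. For these, write
$$u(t)=v(t)-\min v=\varphi_a(x+tz)-\ell(t),$$
with $\ell$ affine. Set
$$H(y,t)=\psi(t)\,\Phi_a\big(y+\lambda\ell(t),\,x+tz\big)=\psi(t)\int\kappa_r(w)\,g\big(y-\lambda u(t)+E(t,w)\big)\,dw .$$
Here $E(t,w)=\lambda\varphi_a(x+tz)-\lambda\varphi_a(x+tz-w)$, so $|E|\le21\lambda\eta r\le\frac18$.

Thus $H=0$ for $y\le-1$, and $H(y,t)=2$ whenever $\lambda u(t)=y<\lambda h/4$. Since $M<\lambda h/4$, Lemma 5 applies with $k=1$. Together with (12) it gives $\log M\lesssim\|H\|\le\|\psi\|\mu_a$. Now (13) proves the bound for $\mathcal M$ in Theorem 2(b).

### 5.5. The upper limits

Let $d=1$ in case (a) and $d=m$ in case (b). Put $f(\tau)=(\tau\delta_\tau)^d$ and $V(\lambda)=\int_1^\lambda f(\tau)\,d\tau/\tau$. We have proved that
$$\mathcal M(\lambda)\gtrsim\big(f(\tau)\log(\lambda/\tau)\big)^{m/d}.$$
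The function $f$ is nondecreasing, and $f(s\tau)\le s^df(\tau)$ for $s\ge1$. Hence $f(\lambda)\lesssim V(\lambda)$ and $V(s\lambda)\lesssim s^dV(\lambda)$ for $\lambda\ge2$ and $s\ge1$.

Define $\lambda_k$ by $V(\lambda_k)=2^k$, and put $l_k=\log(\lambda_{k+1}/\lambda_k)$. Then $2^k\le f(\lambda_{k+1})l_k\lesssim2^kl_k$. So $l_k\gtrsim1$, and $l_k\ge l_{k-1}/2$ for infinitely many $k$. For these $k$ we have $f(\lambda_k)l_k\ge2^{k-2}$. Taking $\tau=\lambda_k$ gives
$$\mathcal M(\lambda_{k+1})\gtrsim V(\lambda_{k+1})^{m/d}.$$

Suppose $\|e^{i\lambda\varphi}\|_A=o(V(\lambda)^{m/d})$. The identity $e^{is\varphi}=e^{i(s+s_0)\varphi}\overline{e^{is_0\varphi}}$, with $s_0$ large, shows that the norms are locally bounded. Dominated convergence then gives $\mathcal M(\lambda)=o(V(\lambda)^{m/d})$, a contradiction. Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

For any nonconstant $\varphi_0\in C^{1,\omega}(\mathbb T)$, the phase $\varphi=\sum_i\varphi_0(x_i)$ is nondegenerate and has a cap. It has a stable value by the Poincaré–Miranda theorem. Also $\|e^{i\lambda\varphi}\|_{A_p}=\|e^{i\lambda\varphi_0}\|_{A_p}^m$. So it suffices to treat $m=1$, where the case $p>1$ is [L2, Theorem 2(ii)].

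For $p=1$ we use the primitive of a Cantor-type staircase from [L2, §2]. After normalizing $\omega$, let $\omega(r_j)=2^{-j}$, and let $E$ be the symmetric Cantor set with $2^j$ intervals of length $r_j$ at step $j$. That construction gives a nonconstant $\varphi_0\in C^{1,\omega}(\mathbb T)$ which is affine on each gap of $E$. The set $E$ is covered by $O(1/\omega(r))$ intervals of length $r$, and it has $O(1/\omega(r))$ gaps of length at least $r$.

Take a partition of unity on $\mathbb T$ by tent functions $\Delta$ of common half-width $\delta\in[\delta_\lambda/2,\delta_\lambda]$. We may estimate the pieces in $A(\mathbb R)$, since periodization is bounded into $A(\mathbb T)$ on functions supported in a fixed interval.

After removing a modulation, $f=\Delta e^{i\lambda\varphi_0}$ satisfies $|f'|\lesssim1/\delta+\lambda\omega(\delta)\lesssim1/\delta$. Hence $\|f\|\lesssim(\|f\|_2\|f'\|_2)^{1/2}\lesssim1$. The tents whose supports meet $E$ therefore contribute $O(\lambda\delta_\lambda)$.

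The remaining tents in a gap $J$ add up to a trapezoid of norm $O(1+\log(|J|/\delta_\lambda))$, and $\varphi_0$ is affine on its support. Summing over the gaps with $|J|\ge\delta_\lambda$ gives
$$\|e^{i\lambda\varphi_0}\|_A\lesssim\lambda\delta_\lambda+\int_{\delta_\lambda}^{2\pi}\frac{dr}{r\omega(r)}=I_1(\lambda)+O(1).$$
The last step is the substitution $r=\delta_\tau$ followed by integration by parts. ∎

## 7. Proof of Theorem 4(b)

Piecewise affine phases give $O(\log n)$, by Kahane [K, Ch. VI, §2].

Conversely, suppose $\|F^n\|_A=O(\log n)$. Then $F=F^{n+1}\overline{F^n}\in A$. By the Wiener–Lévy theorem, $F=e^{i(kx+\varphi)}$ with $k\in\mathbb Z$ and a real $\varphi\in A(\mathbb T)$. Splitting $s$ into its integer and fractional parts gives
$$\|e^{is\varphi}\|_A\le C\log(2+|s|)\qquad(s\in\mathbb R).\tag{15}$$

Let $\Sigma\subset\mathbb R^2$ be the closed set of points $(\varphi(x),x)$ such that $\varphi$ is not affine in any neighbourhood of $x$. We must show that $\Sigma$ has no accumulation point.

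Call $(\varphi(x_0),x_0)$ *exposed* if some function $\pm\varphi(x)-ax$ has a strict local minimum at $x_0$. Exposed points belong to $\Sigma$ and are dense in it. Indeed, if $\varphi$ is not affine on an interval, subtracting the chord gives a cap on that interval. For nearby slopes $a$ the minimum is still interior. The minimizer is unique whenever the concave function $a\mapsto\min(\pm\varphi-ax)$ is differentiable at $a$.

### Test functions

Put $H_N(y,x)=g(N(y-\varphi(x)))$, with $g$ as in §5.2. By (15), $\|\theta H_N\|\le C\|\theta\|\log N$ for $\theta\in C_c^\infty(\mathbb R^2)$ and $N\ge2$.

A function $T\in L^\infty(\mathbb R^2)$ acts on $A(\mathbb R^2)$ by $\langle T,f\rangle=\int T\hat f$. Call the support of this distribution the *spectrum* of $T$. Conjugation reflects the spectrum. For compact spectra, the spectrum of a product lies in the sum of the spectra.

If $T$ has compact spectrum, put $\langle T,H_N\rangle=\langle T,\theta H_N\rangle$, where $\theta\in C_c^\infty$ equals $1$ near the spectrum. This does not depend on $\theta$. We need three facts.

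**(i)** We have $|\langle T,H_N\rangle|\le C_2\|T\|_\infty\log N$, with $C_2$ independent of the spectrum. To see this, take for $\theta$ a dilate of a fixed bump function.

**(ii)** If $|T|\le1$ and its spectrum lies in a fixed compact set disjoint from $\Sigma$, then $\langle T,H_N\rangle=O(1)$ as $N\to\infty$. Use a partition of unity. Near a point off the graph, $H_N$ vanishes for large $N$. Near a point of the graph outside $\Sigma$, it equals $g(N(y-\ell(x)))$ with $\ell$ affine, which is the Fourier transform of a measure of norm $\|\hat g\|_1$.

**(iii)** There is an absolute $c_2>0$ with the following property. Given an exposed point and a neighbourhood of it, for every large $N$ there is $T$ with $|T|\le1$, compact spectrum in that neighbourhood, and $\langle T,H_N\rangle\ge c_2\log N$.

To prove (iii), let $u=\pm\varphi-ax-b$ have the strict local minimum $0$ at the given point. Let $\theta$ be a translated and sufficiently contracted copy of a fixed bump, equal to $1$ near that point. In the variable $y'=N(\pm y-ax-b)$ we have $H_N=g(y'-Nu(x))$. So $\theta H_N$ vanishes for $y'\le-1$, and for some $h>0$ it takes the value $2$ on each slice with $0\le y'\le hN$. Lemma 5 gives $\|\theta H_N\|\ge\frac12c_1'\log N$ for large $N$. Choose $T_0$ with $|T_0|\le1$ and $\langle T_0,\theta H_N\rangle=\|\theta H_N\|$, and define $T$ by $\langle T,f\rangle=\langle T_0,\theta f\rangle/\|\theta\|$.

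Now let $P_1,\dots,P_J$ be exposed points. Assign to a monomial $z^\alpha\bar z^\gamma$ in $z_1,\dots,z_J$ the point $\sum_j(\alpha_j-\gamma_j)P_j$. Suppose that a polynomial $\Pi(z,\bar z)$ satisfies $|\Pi|\le2$ on the closed unit polydisc and has the form
$$\Pi=\sum_jb_jz_j+(\text{monomials whose points lie outside }\Sigma),\qquad b_j\ge0 .$$
Substitute for the $z_j$ the functions given by (iii), with sufficiently small neighbourhoods. By (i) and (ii), letting $N\to\infty$ gives
$$\sum_jb_j\le2C_2/c_2 .\tag{16}$$

Assume that $\Sigma$ has an accumulation point. We contradict (16) using two recursions from the Cohen–Davenport circle of ideas. The first is of the type used by Pigno and Smith [PS]. The second is of Rudin–Shapiro type, as used by Fournier [F].

### Case 1: some exposed point $P$ is not isolated in $\Sigma$

There are an affine function $\ell$ on $\mathbb R^2$ and $R>0$ such that $\ell(P)=0$, while $\ell>0$ at all other points of $\Sigma$ within distance $R$ of $P$. Exposed points accumulate at $P$. So we can choose exposed points $P_J,\dots,P_1$, in this order, with
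$$0<|P_j-P|<2^{-J}R,\qquad\ell(P_{j+1})>2\ell(P_j).$$
Put $\varepsilon=1/(4\sqrt J)$, $\Pi_0=0$ and
$$\Pi_j=(1-4\varepsilon^2)\Pi_{j-1}+\varepsilon z_j-\varepsilon\bar z_j\Pi_{j-1}^2 .$$
For $|w|=1$ and $|z|\le1$,
$$|(1-4\varepsilon^2)w+\varepsilon z-\varepsilon\bar zw^2|=|1-4\varepsilon^2+2i\varepsilon\operatorname{Im}(z\bar w)|\le1 .$$
The maximum principle in $w$ gives $|\Pi_j|\le1$ on the polydisc, by induction.

Each monomial of $\Pi_j$ has degree less than $2^j$ and satisfies $\sum_l(\alpha_l-\gamma_l)=1$. So its point is an affine combination of the $P_l$ and lies within distance $R$ of $P$. By induction, $\ell\le\ell(P_j)$ at all these points. Also $\ell<0$ at the points of the nonlinear monomials, because $2\ell(P_{j-1})-\ell(P_j)<0$. Those points therefore lie outside $\Sigma$.

The linear coefficients of $\Pi_J$ are $\varepsilon(1-4\varepsilon^2)^{J-j}\ge\frac34\varepsilon$. Their sum is at least $\frac3{16}\sqrt J$, which contradicts (16) for large $J$.

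### Case 2: every exposed point is isolated in $\Sigma$

Let $P$ be an accumulation point of $\Sigma$. Choose exposed points $P_1,\dots,P_J$ successively so that the numbers $d_j=|P_j-P|$ satisfy
$$0<d_{j+1}\le\tfrac14\operatorname{dist}(P_j,\Sigma\setminus\{P_j\})\le\tfrac14d_j .$$
Consider an alternating sum $P_{j_0}-P_{j_1}+\dots+P_{j_{2l}}$ with $j_0<\dots<j_{2l}$ and $l\ge1$. Its distance from $P_{j_0}$ lies between $\frac23d_{j_1}$ and $\frac43d_{j_1}$. So it is not in $\Sigma$.

Put $\varepsilon=J^{-1/2}$, $\Pi_0=0$, $\Xi_0=1$ and
$$\Pi_j=\Pi_{j-1}+\varepsilon z_j\Xi_{j-1},\qquad\Xi_j=\Xi_{j-1}-\varepsilon\bar z_j\Pi_{j-1}.$$
Each step multiplies $|\Pi|^2+|\Xi|^2$ by $1+\varepsilon^2|z_j|^2$, so $|\Pi_J|\le\sqrt e<2$ on the polydisc. The monomials of $\Pi_J$ have the form $z_{j_0}\bar z_{j_1}\cdots z_{j_{2l}}$ with increasing indices. Hence the nonlinear ones have points outside $\Sigma$. The linear coefficients sum to $\sqrt J$, which again contradicts (16).

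Thus $\Sigma$ has only finitely many points in each period, and $\varphi$ is piecewise affine. ∎

## References

[F] J. J. F. Fournier, *On a theorem of Paley and the Littlewood conjecture*, Ark. Mat. 17 (1979), 199–216.

[K] J.-P. Kahane, *Séries de Fourier absolument convergentes*, Springer, 1970.

[KS] S. V. Konyagin and I. D. Shkredov, *Quantitative version of Beurling–Helson theorem*, arXiv:1401.4429.

[L1] V. V. Lebedev, *Diffeomorphisms of the circle and the Beurling–Helson theorem*, Funct. Anal. Appl. 36 (2002), 25–29.

[L2] V. V. Lebedev, *Quantitative estimates in Beurling–Helson type theorems*, Sb. Math. 201 (2010), 1811–1836; arXiv:1112.5677.

[L3] V. V. Lebedev, *Estimates in Beurling–Helson type theorems. Multidimensional case*, Math. Notes 90 (2011), 373–384; arXiv:1201.0403.

[L4] V. V. Lebedev, *Absolutely convergent Fourier series. An improvement of the Beurling–Helson theorem*, arXiv:1112.4892.

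[MPS] O. C. McGehee, L. Pigno and B. Smith, *Hardy's inequality and the $L^1$ norm of exponential sums*, Ann. of Math. 113 (1981), 613–618.

[O] P. Ohrysko, *A proof of Kahane's conjecture in the Wiener algebra*, arXiv:2610.14981.

[PS] L. Pigno and B. Smith, *A Littlewood–Paley inequality for analytic measures*, Ark. Mat. 20 (1982), 271–274.

[S] T. Sanders, *The quantitative Beurling–Helson theorem*, arXiv:2604.07324.
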